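# A universal bound on the critical dynamics of the quasiperiodic kicked rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the finite-time scaling of the kicked rotor with $d$ frequencies. An exact inequality limits the growth of the kinetic energy once time exceeds the number of states covered by the wave packet. It holds for the deterministic Hamiltonian, at every kick strength, Planck constant and set of frequencies. It implies that self-similar spreading $\langle p^2\rangle\sim t^{k_1}$ with $k_1>0$ requires $k_1\ge 2/d$. For three frequencies the bound equals the value $2/3$ observed at the Anderson transition, which has so far been taken from Wegner's law. Assuming only a bound on the tails of the wave packet, we also show that the localization length $\ell$ diverges at any transition, and that the localization time is at most $\ell^d$ up to logarithms.

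## Introduction

Interference can halt the diffusion of a quantum particle in a random potential [1]. The kicked rotor shows the same effect in momentum space, although its Hamiltonian contains nothing random [2]. When the kicks are modulated at two further frequencies, simulations [3] and cold-atom experiments [4] reveal a metal-insulator transition like that of a three-dimensional solid.

Lemarié, Grémaud and Delande [5] found numerically a localization length exponent $\nu=1.59\pm0.01$, consistently over four sets of microscopic parameters. They concluded that the rotor belongs to the universality class of the 3D Anderson model. Later work supports this. Experiment gives $\nu=1.63\pm0.05$ [6] and the Anderson model gives $1.571\pm0.008$ [7]. A field theory has been derived [8], and the four-frequency rotor has been realized [9].

These determinations of $\nu$ for the rotor rest on the critical law $\langle p^2\rangle\propto t^{2/d}$, through which the dimension $d$ enters. The law agrees well with the data [10], but it is borrowed from Wegner's scaling relation for random media [11].

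Rigorous work on the rotor has mostly concerned the unmodulated case. Bourgain proved localization for weak kicks and most parameters [12]. Shi and Wen treated the nearest-neighbour tangent model of Ref. [2] at all couplings [13].

Two general lower bounds bear on critical spreading. If the spectral measure is $\alpha$-continuous, the width grows with exponent at least $\alpha/d$ [14]. This reaches $1/d$ only for $\alpha=1$, which is not expected at a multifractal critical point. For random Schrödinger operators, Germinet and Klein showed that the transport exponent defined by high moments is either $0$ or at least $1/(2d)$ [15]. Their proof needs independent random variables, as do the bound $\nu\ge2/d$ [16] and the recent proof of extended states at weak disorder [17].

Does the deterministic Hamiltonian itself forbid a critical point slower than $t^{2/d}$? We show that it does, provided the wave packet spreads self-similarly. This proves one half of Wegner's law. The underlying inequalities, Theorems 1 and 2, need no hypothesis. We do not prove that a metallic phase exists, and we do not compute $\nu$.

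## The quasiperiodic kicked rotor

Consider

$$H=\frac{p^2}{2}+V(\theta,\ \omega_2t+\varphi_2,\dots,\omega_dt+\varphi_d)\sum_n\delta(t-n),\qquad[\theta,p]=i\hbar, \tag{1}$$

where $V$ is any real trigonometric polynomial in $d$ angles. The model of Ref. [5] has $d=3$ and $V=K\cos\theta_1(1+\varepsilon\cos\theta_2\cos\theta_3)$.

The initial state is a plane wave of momentum $\beta$. We average uniformly over the phases $\varphi_i$ and over $\beta\in[0,2\pi)$, which is one period of the classical phase space. An overbar denotes the average over $\beta$.

As in Ref. [3], we pass to the lattice of Fourier modes $m\in\mathbb Z^d$ of the $d$ angles. The Floquet operator is

$$U_\beta=WD_\beta,\qquad W=e^{-iV/\hbar},\qquad D_\beta=e^{-i\left(\hbar m_1^2/2+\beta m_1+\sum_{i\ge2}\omega_im_i\right)} . \tag{2}$$

Evaluating $U^t|0\rangle$ at $\theta_i=\varphi_i+\omega_it$, $i\geq2$, gives the wave function of (1) after $t$ kicks, with $p=\beta+\hbar m_1$. Put

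$$P_t(m)=\overline{|\langle m|U^t|0\rangle|^2},\qquad M(t)=\sum_m m_1^2\,P_t(m), \tag{3}$$

and write $\langle\cdot\rangle_t$ for averages over $P_t$. By Parseval's identity, $\hbar^2M(t)$ is the mean square momentum transfer of the rotor (1). The other coordinates $m_i$ count the quanta exchanged with the modulations. Since $V$ is a trigonometric polynomial, $e^{\pm m_i}We^{\mp m_i}$ is bounded. All moments of $P_t$ are therefore finite and grow at most ballistically.

The lattice translation $S_x$ commutes with $W$. Expanding the square in (2) gives

$$S_x^\dagger U_\beta S_x=(\text{phase})\times U_{\beta+\hbar x_1}. \tag{4}$$

Hence the averaged probability of going from $x$ to $x+m$ is $P_t(m)$ for every $x$. Also $P_{-t}(m)=P_t(-m)$.

For vectors and operators that depend on $\beta$, we use the norms $\|v\|^2=\overline{\langle v|v\rangle}$ and $\|C\|_2^2=\overline{\operatorname{Tr}C^\dagger C}$. Let $X$ be multiplication by $m_1$, and let $X(t)=U^{-t}XU^t$. The displacement $\Delta(t)=X(t)-X$ is bounded and Hermitian, and it obeys (4) without the phase.

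If $C$ is a product of operators obeying (4), then $|\langle m|C_\beta|0\rangle|=|\langle0|C_{\beta+\hbar m_1}|{-m}\rangle|$, so that $\|C|0\rangle\|=\|C^\dagger|0\rangle\|$. Apply this to $C=\Delta(t-t')U^{t'}$, and use $X(t)-X(t')=U^{-t'}C$. The vectors $v_t=X(t)|0\rangle$ then satisfy

$$\|v_t-v_{t'}\|^2=M(t-t'). \tag{5}$$

In particular $\sqrt M$ is even and subadditive.

## Finite-time scaling

The analysis of Ref. [5] starts from the ansatz

$$M=t^{k_1}F\big[(K-K_c)\,t^{k_2}\big]. \tag{6}$$

Matching to a localization length $\propto(K_c-K)^{-\nu}$ gives $k_1=2\nu k_2$. Matching to a diffusion constant $\propto(K-K_c)^s$ gives $k_1+sk_2=1$. Thus

$$k_1=\frac{2\nu}{2\nu+s}, \tag{7}$$

and Wegner's law $s=(d-2)\nu$ is equivalent to $k_1=2/d$.

There is a classical heuristic reason to expect $k_1\ge2/d$ [18]. A packet covering $\Omega$ states resolves their quasienergies after a time of order $\Omega$, and should then stop spreading. The gap in this argument is that nearly degenerate levels keep transporting probability for much longer. In the localized Anderson model, Klein, Lenoble and Müller [19] controlled such pairs by passing to a finite box and using Minami's estimate [20]. We follow their passage to a box. Minami's estimate requires independent site energies, however, so we must replace it.

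It is convenient to smooth the energy in time:

$$\mathcal M(T)=\frac1{T^2}\sum_{t,t'=0}^{T-1}M(t-t'). \tag{8}$$

From now on $T\ge2$ is even. The smoothing loses nothing, because

$$\mathcal M(T)\le\max_{t\le T}M(t),\qquad \max_{t\le2T}M(t)\le256\,\mathcal M(T). \tag{9}$$

The first bound is clear. For the second, note that $\sum_{|t'|\le T/2}M(t')\le2T\mathcal M(T)$. For $0\le t\le T/2$, sum the inequality $M(t)\le2M(t')+2M(t-t')$ over $t'=1,\dots,T/2$. This gives $M(t)\le16\mathcal M(T)$. Any $t\le2T$ is a sum of four such times, which costs another factor $16$.

By (5), $\mathcal M(T)/2$ is the mean square distance of the vectors $v_t$ from their mean, over any window of $T$ consecutive times. Splitting a window of length $2T$ into halves gives

$$\mathcal M(2T)-\mathcal M(T)=\tfrac12\|A|0\rangle\|^2,\qquad A=\frac1T\sum_{t=0}^{T-1}\big[X(t+T)-X(t)\big]. \tag{10}$$

Our central result bounds this increment.

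**Theorem 1.** *Let $L_1,\dots,L_d$ be positive integers. Let $B=\{m:|m_i|\le L_i\text{ for all }i\}$ have $\Omega$ sites, and put*

$$\delta=\max_{0\le t\le2T}\ \sum_{m\notin B}\Big(1+\frac{m_1^2}{L_1^2}\Big)P_t(m).$$

*Then, for all $V$, $\hbar$ and $\omega_i$,*

$$0\le\mathcal M(2T)-\mathcal M(T)\le C_d\,L_1^2\Big(\frac{\Omega}{T}+T^2\delta\Big), \tag{11}$$

*where $C_d$ depends only on $d$.*

The ratio $\Omega/T$ is the Heisenberg time of the box divided by the elapsed time. The next two sections prove (11).

## Level dynamics

The initial momentum enters (2) only through the factor $e^{-i\beta X}$. As $\beta$ varies, the quasienergies therefore move like a Pechukas–Yukawa gas [21], with repulsive forces proportional to $|X_{jk}|^2$. We apply a virial argument to this gas. The pair multiplier is modelled on the interaction Morawetz estimates for dispersive equations [22].

**Lemma.** *Let $U_0$ be an $N\times N$ unitary matrix, and let $X$ be Hermitian with integer eigenvalues. Let $e^{-iE_j}$ be the eigenvalues of $U_0e^{-i\beta X}$, and let $X_{jk}$ be the matrix elements of $X$ in an orthonormal eigenbasis. Then*

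$$\overline{{\sum_{j,k}}'\,|X_{jk}|^2\,\Big|\cot\frac{E_j-E_k}{2}\Big|}\ \le\ \frac N\pi\operatorname{Tr}X^2, \tag{12}$$

*where the prime restricts the sum to pairs with distinct eigenvalues.*

*Proof.* The left side does not depend on the choice of eigenbasis. By Rellich's theorem [23], the $E_j$ and the eigenvectors $|j\rangle$ can be chosen analytic in $\beta\in\mathbb R$. Write $\lambda_j=e^{-iE_j}$, and let a dot denote $d/d\beta$.

Differentiating the eigenvalue equation gives $\dot E_j=X_{jj}$ and

$$(\lambda_k-\lambda_j)\langle k|\partial_\beta|j\rangle=i\lambda_kX_{kj}\qquad(k\ne j).$$

In particular $X_{kj}=0$ when $k\ne j$ and $\lambda_k=\lambda_j$. Two eigenvalues coincide either identically or at isolated points. Away from these isolated points, differentiating $X_{jj}$ gives

$$\ddot E_j={\sum_k}'|X_{jk}|^2\cot\frac{E_j-E_k}{2}. \tag{13}$$

Let $h\ge0$ be smooth, even and $2\pi$-periodic, with integral $1$ over a period. Define

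$$f(u)=\int_0^uh-\frac u{2\pi},\qquad G(E)=\sum_{n=1}^Nf(E-E_n),\qquad I(\beta)=\sum_jG(E_j)X_{jj}.$$

The function $f$ is odd and periodic, so it has a periodic primitive $f_1$. Then $2I$ is the derivative of $\sum_{j,n}f_1(E_j-E_n)$. This sum depends only on the spectrum, which is $2\pi$-periodic in $\beta$. Hence $I$ is periodic and $\overline{\dot I}=0$.

Using (13) and symmetrizing, we find

$$\dot I=\frac12\sum_{j,n}f'(E_j-E_n)(X_{jj}-X_{nn})^2+\frac12{\sum_{j,k}}'|X_{jk}|^2\cot\frac{E_j-E_k}{2}\,\big[G(E_j)-G(E_k)\big]. \tag{14}$$

Since $f'\ge-1/2\pi$, the first term is at least $-(N/2\pi)\sum_jX_{jj}^2$.

The summand of the second term is symmetric in $j$ and $k$. We may thus suppose that $u=E_j-E_k$ lies in $(0,\pi]$ modulo $2\pi$. Then

$$G(E_j)-G(E_k)=\int_0^u\sum_nh(E_k+w-E_n)\,dw-\frac{Nu}{2\pi}\ \ge\ 2\int_0^uh-\frac{Nu}{2\pi},$$

where we kept only the terms $n=j$ and $n=k$.

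Let $u_{jk}\in(0,\pi]$ be the distance from $E_j$ to $E_k$ on the circle. Since $0\le u\cot(u/2)\le2$ on this interval, (14) gives

$$\dot I\ \ge\ {\sum_{j,k}}'|X_{jk}|^2\cot\frac{u_{jk}}2\int_0^{u_{jk}}h\ -\ \frac N{2\pi}\operatorname{Tr}X^2 .$$

Average over $\beta$ and let the support of $h$ shrink to $2\pi\mathbb Z$. Each integral of $h$ tends to $1/2$, and Fatou's lemma yields (12). ∎

The constant in (12) is optimal. For the Pauli matrix $X=\sigma_z$ and $U_0=e^{-i\phi\sigma_x}$ with $0<\phi<\pi/2$, the left side is $(4/\pi)\cos\phi$ and the right side is $4/\pi$.

Now let $\tilde A$ be defined as in (10), with $U$ replaced by the finite matrix $U_0e^{-i\beta X}$. Its diagonal and degenerate matrix elements vanish. The others are, with $u=E_j-E_k$,

$$|\tilde A_{jk}|^2=|X_{jk}|^2\,\frac{4\sin^4(uT/2)}{T^2\sin^2(u/2)}\le\frac4T\,|X_{jk}|^2\,\Big|\cot\frac u2\Big| .$$

Here we used $|\sin(uT/2)|\le(T/2)|\sin u|$, which holds because $T/2$ is an integer. The lemma therefore gives

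$$\|\tilde A\|_2^2\le\frac{4N}{\pi T}\operatorname{Tr}X^2. \tag{15}$$

## Corrections due to the finite box

To use (15), we must truncate the rotor while preserving both unitarity and the form of its dependence on $\beta$.

Let $\Pi_n$ project on the box $nB$ for $n=1,2,3$, and write $\Pi=\Pi_3$. On the range of $\Pi$, take a polar decomposition $\Pi W\Pi=\tilde WQ$, with $\tilde W$ unitary and $0\le Q\le1$. Put $\tilde U=\tilde WD_\beta$, extended by zero outside $3B$. Inverses and powers of $\tilde U$ are taken inside $3B$.

Since $\tilde W$ does not depend on $\beta$, the bound (15) applies to $\tilde U$, with

$$N\le3^d\Omega,\qquad\operatorname{Tr}X^2=NL_1(3L_1+1)\le4NL_1^2 .$$

**One kick.** In this paragraph $\beta$ is fixed. For a vector $\chi=\Pi\chi$,

$$\|(\tilde W-\Pi W)\chi\|^2=\|(1-Q)\chi\|^2\le\langle\chi|1-Q^2|\chi\rangle=\|(1-\Pi)W\chi\|^2 .$$

The same holds for the adjoints, because $\tilde W^\dagger$ is a polar factor of $\Pi W^\dagger\Pi$. Decompose an arbitrary vector as $\psi=\Pi\psi+(1-\Pi)\psi$, and recall that $D_\beta$ commutes with $\Pi$. We obtain

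$$\|(\tilde U^{\pm1}-\Pi U^{\pm1})\psi\|\le\|(1-\Pi)U^{\pm1}\psi\|+2\|(1-\Pi)\psi\|. \tag{16}$$

**Many kicks.** By (4), for $|t|\le2T$,

$$\|(1-\Pi)U^t\Pi_2\|_2^2\le2^d\Omega\delta,\qquad\|(1-\Pi_2)U^t\Pi_1\|_2^2\le\Omega\delta,\qquad\|X(1-\Pi_2)U^t\Pi_1\|_2^2\le2L_1^2\Omega\delta .$$

Write $\tilde U^t-\Pi U^t$ as a telescoping sum of $|t|$ terms, and apply (16) to each column of each term. For $|t|<2T$ this gives

$$\|(\tilde U^t-U^t)\Pi_2\|_2\le(3|t|+1)\sqrt{2^d\Omega\delta}\le\rho,\qquad\rho=6T\sqrt{2^d\Omega\delta}. \tag{17}$$

**The momentum operator.** Let $\tilde X(t)=\tilde U^{-t}X\tilde U^t$. Then

$$\begin{aligned}[X(t)-\tilde X(t)]\Pi_1={}&(U^{-t}-\tilde U^{-t})\Pi_2XU^t\Pi_1+U^{-t}X(1-\Pi_2)U^t\Pi_1\\&-\tilde U^{-t}X(\tilde U^t-\Pi_2U^t)\Pi_1 .\end{aligned}$$

We have $|m_1|\le nL_1$ on $nB$. The three terms therefore have norms at most $2L_1\rho$, $L_1\sqrt{2\Omega\delta}$ and $3L_1(\rho+\sqrt{\Omega\delta})$. Their sum is at most $6L_1\rho$. The coefficients of the $X(t)$ in $A$ have total modulus $2$, so

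$$\|(A-\tilde A)\Pi_1\|_2\le12L_1\rho. \tag{18}$$

The operator $A$ is a combination of the $\Delta(t)$, so (4) gives $\|A\Pi_1\|_2^2=\Omega\,\|A|0\rangle\|^2$. Also $\|\tilde A\Pi_1\|_2\le\|\tilde A\|_2$. This last step discards the sites near the edge of the box, where the truncation is inaccurate. Combining (10), (15) and (18),

$$\mathcal M(2T)-\mathcal M(T)\le\frac{\|\tilde A\|_2^2+144L_1^2\rho^2}{\Omega}\le\frac{16}{\pi}\,9^d\,\frac{L_1^2\Omega}{T}+5184\cdot2^dL_1^2T^2\delta .$$

This proves Theorem 1. ∎

## Universality

No microscopic parameter appears in (11). It therefore imposes the same constraints on every rotor with $d$ frequencies, with or without time-reversal symmetry.

Define the growth exponent of the energy and the high-moment transport exponents by

$$\kappa=\limsup_{t\to\infty}\frac{\ln[1+M(t)]}{\ln t},\qquad\gamma_i=\sup_{q\in\mathbb N}\ \limsup_{t\to\infty}\frac{\ln[1+\langle|m_i|^q\rangle_t]}{q\ln t}. \tag{19}$$

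Each $\gamma_i$ lies in $[0,1]$. Let $\Gamma=\gamma_1+\dots+\gamma_d$ be the growth exponent of the occupied volume.

**Theorem 2.** *For all $V$, $\hbar$ and $\omega_i$,*

$$\kappa\le\max\{0,\ 2\gamma_1+\Gamma-1\}. \tag{20}$$

*If $2\gamma_1+\Gamma<1$, the energy is bounded for all time.*

*Proof.* Fix $\eta>0$ and take $L_i=\lceil T^{\gamma_i+\eta}\rceil$. For each $q$ and all $t\le2T$ we have $\langle|m_i|^q\rangle_t\le C\,T^{q(\gamma_i+\eta/2)}$, with $C$ independent of $T$.

Markov's inequality with $q\ge16/\eta$ shows that the probability outside $B$ is $O(T^{-8})$. The ratio $\langle m_1^4\rangle_t/L_1^4$ is bounded, so the Cauchy–Schwarz inequality gives $\delta=O(T^{-4})$. Theorem 1 becomes

$$\mathcal M(2T)-\mathcal M(T)\le C\,T^{\,2\gamma_1+\Gamma-1+(d+2)\eta}.$$

Sum over $T=2^n$, use (9), and take $\eta$ arbitrarily small. ∎

An unbounded energy thus requires $\max_i\gamma_i\ge1/(d+2)$. In three dimensions this is $1/5$, to be compared with the threshold $1/6$ of Ref. [15] for random operators.

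Call the spreading *self-similar* if $\gamma_i\le\kappa/2$ for all $i$. This means that no moment, in any direction, defines a length with a larger exponent than the root mean square momentum. One-parameter scaling predicts this at a critical point. In that case (20) reads $\kappa\le\max\{0,\kappa+d\kappa/2-1\}$, which gives the following result.

**Corollary.** *If the spreading is self-similar, then either the energy is bounded or $\kappa\ge2/d$. In particular, at a self-similar critical point described by (6) and (7), with $0<F(0)<\infty$ and $k_1>0$,*

$$k_1\ge\frac2d,\qquad s\le(d-2)\nu,\qquad\nu\ge\frac1{d\,k_2}.$$

The observed laws $t^{2/3}$ for $d=3$ [4,10] and $t^{1/2}$ for $d=4$ [9] saturate the first inequality. For $d=2$, it excludes any self-similar subdiffusive critical point. The last inequality shows that the conversion $\nu=1/(3k_2)$ used in Ref. [5] gives the smallest $\nu$ compatible with a given $k_2$.

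We can say more if the tails of the packet are controlled at all times. Put

$$\sigma_t^2=1+\max_{t'\le t}M(t'),\qquad\ell=\sup_t\sigma_t,\qquad|m|=\max_i|m_i|,$$

so that $\ell<\infty$ means localization. Suppose that there are constants $a\ge1$ and $b>0$ such that

$$\Big\langle\exp\big[(|m|/a\sigma_t)^b\big]\Big\rangle_t\le2\quad\text{for all }t\ge0. \tag{H}$$

This hypothesis involves no critical exponent and no critical point. The localized, critical and diffusive momentum profiles reported in Ref. [10] all have tails of this kind with $b=1$. We do not prove (H), and it can fail, for example at quantum resonances.

**Theorem 3.** *Assume (H) and put $r=(d+2)/b$. Then, with positive constants $c$ and $C$ depending only on $d$, $a$ and $b$:*

*(i) For all $t\ge2$,*

$$\sigma_t\ge c\,\min\Big\{\ell,\ \Big(\frac t{\ln^rt}\Big)^{1/d}\Big\}. \tag{21}$$

*(ii) If $\ell<\infty$, then along $T=2^n$ the smoothed energy increases to a limit $\mathcal M_\infty$, and*

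$$\mathcal M_\infty-\mathcal M(T)\le C\,\ell^{\,d+2}\,\frac{\ln^rT}{T}. \tag{22}$$

*(iii) Suppose that $V/\hbar$ is Lipschitz in a parameter $K$, in the supremum norm, and that (H) holds with the same $a,b$ on an interval of $K$. Then the localized values of $K$ form an open subset of this interval. If $K$ is localized and $K_c$ is not, then*

$$\ell(K)^d\,\ln^r[2\ell(K)]\ge\frac{c'}{|K-K_c|}, \tag{23}$$

*where $c'>0$ also depends on the Lipschitz constant.*

*Proof.* Let $R(T)=1+\mathcal M(T)$. By (9),

$$R(T)\le\sigma_T^2\le\sigma_{2T}^2\le256R(T).$$

In Theorem 1 take all $L_i$ equal to $L=\lceil a\sigma_{2T}(8\ln T)^{1/b}\rceil$. By (H), the probability outside $B$ is at most $2T^{-8}$ for $t\le2T$, and $\langle m_1^4\rangle_t\le C\sigma_t^4$. Hence $\delta\le CT^{-4}$, and (11) gives $R(2T)-R(T)\le CL^{d+2}/T$. We obtain a closed inequality for the flow:

$$R(2T)\le R(T)\,[1+g(T)],\qquad g(T)=C_0\,\frac{R(T)^{d/2}\ln^rT}{T}. \tag{24}$$

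For $d=3$, and up to logarithms, $g$ is the $3/2$ power of the scaling variable $\Lambda=Mt^{-2/3}$ of Ref. [5].

Choose $0<g_0\le1/6$ with $(1+g_0)^{d/2}\le6/5$. Choose a power of two $T_0\geq2$ with $(\ln2T_0/\ln T_0)^r\le5/4$. If $T\ge T_0$ and $g(T)\le g_0$, then (24) gives $g(2T)\le\frac34g(T)$. By induction $g$ decays geometrically from then on, and $R$ grows by at most a factor $e^{4g_0}\le2$. This yields a criterion for localization at a single time:

$$T\ge T_0\ \text{ and }\ g(T)\le g_0\quad\Longrightarrow\quad\ell^2\le512\,R(T). \tag{25}$$

(i) For $t\ge T_0$, take a power of two $T\in(t/2,t]$. By (25), either $R(T)\ge\ell^2/512$ or $g(T)>g_0$. Since $\sigma_t^2\ge R(T)$, both cases give (21). The times $t<T_0$ are covered by $\sigma_t\ge1$.

(ii) Use $R\le\ell^2$ in (24) and sum the increments over $T,2T,4T,\dots$

(iii) Let primes refer to a second value $K'$. Telescoping $U^t-U'^t$ gives $\sum_m|P_t-P'_t|\le C_1t|K-K'|$. By the Cauchy–Schwarz inequality and the fourth-moment bound, for $t\le T$,

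$$|M(t)-M'(t)|\le C_2\,(\sigma_T^2+\sigma_T'^2)\sqrt{T|K-K'|}.$$

Consequently $\sigma_T'^2\le2\sigma_T^2$ whenever $|K-K'|\le1/(9C_2^2T)$.

Now let $\ell=\ell(K)$ be finite. Take the smallest power of two $T\ge T_0$ such that $C_0(2\ell^2)^{d/2}\ln^rT/T\le g_0$. Then $T\le C\ell^d\ln^r(2\ell)$. Every $K'$ within $1/(9C_2^2T)$ of $K$ has $R'(T)\le2\ell^2$, and so is localized by (25). This proves openness and (23). ∎

Under (H), Eq. (21) shows that a delocalized packet obeys the lower bound $\sigma_t^2\gtrsim t^{2/d}$, up to logarithms, at *all* times. A localized packet reaches a fixed fraction of its final width within a time $\tau_\ell\le C\ell^d\ln^r(2\ell)$. Equation (22) is a time-domain counterpart of the Mott-type bound proved for the random model in Ref. [19]. Equation (23) shows that the localization length must diverge at the edge of the insulating phase, with $\nu\ge1/d$. Table 1 collects the results for three frequencies.

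| Quantity | Used or found in Ref. [5] | Proved here | Hypothesis |
|---|---|---|---|
| $k_1$ | $2/3$ | $\ge2/3$ | self-similar spreading at $K_c$ |
| $s/\nu$ | $1$ | $\le1$ | the same, with Eq. (6) |
| $\tau_\ell$ | $\propto\ell^3$ | $\le C\ell^3\ln^r(2\ell)$ | (H) |
| $\nu$ | $1.59\pm0.01$ | $\ge1/3$ | (H) near $K_c$ |

*Table 1. Bounds for $d=3$, valid for every $\hbar$, $\omega_2$ and $\omega_3$ under the stated hypothesis. The first three match the accepted exponents. The last is far from the numerical value.*

## Conclusion

The average over the initial momentum of the quasiperiodic kicked rotor can replace a disorder average in controlling nearly degenerate levels. The result is an exact inequality for the growth of the energy, valid for all microscopic parameters. It forces self-similar critical spreading to be at least as fast as $t^{2/d}$. The exponent that underlies the numerical evidence for universality [5] is thus established as a lower bound for the deterministic Hamiltonian. The reverse inequality, the existence of the metallic phase, and the equality of $\nu$ with its value in the Anderson model remain unproved.
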